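\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\Large\textbf{On large deviations of Sudler products}}

\vspace{5mm}

{\footnotesize \textbf{Keywords:} irrational rotation, Ostrowski expansion, saddle point method,\\ large deviations, temporal limit theorem}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 11K60, 37E10, 60F10}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We count the integers $0\le N<M$ at which the Sudler product $\prod_{n=1}^N|2\sin(\pi n\alpha)|$ exceeds a given level. For every irrational $\alpha$ we prove a saddle point formula with a relative error term, valid at all levels from the geometric mean up to $M^{-\varepsilon}$ times the maximum, and likewise for small values. At badly approximable irrationals the relative error is $O(1/\log M)$ in this whole range. This sharpens Borda's concentration theorem and central limit theorem. Along convergent denominators the error is the reciprocal of an effective number of partial quotients. Its order is optimal in general, and in the far tails it tends to zero without any Diophantine condition.
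\end{abstract}

\section{Introduction}

Given an irrational $\alpha$, the Sudler product
\[ P_N(\alpha):=\prod_{n=1}^N|2\sin(\pi n\alpha)|,\qquad P_0(\alpha):=1, \]
is the modulus of $(q;q)_N$ at $q=e^{2\pi i\alpha}$, and its logarithm is a Birkhoff sum for the rotation by $\alpha$. Its extreme values have been studied in detail \cite{AB,AB2,GKN,LU}, and its typical values are the subject of a paper of Borda \cite{BO}. Here we determine the frequency of the values in between.

Let $\mu_M$ and $\sigma_M^2$ be the mean and the variance of $\log P_N(\alpha)$ over $0\le N<M$. For badly approximable $\alpha$, Borda \cite{BO} proved that, as $M\to\infty$,
\begin{equation}\label{borda}
\mu_M=\tfrac12\log M+O(\log\log M),\qquad \sigma_M^2\asymp\log M.
\end{equation}
He deduced that $|\log P_N(\alpha)-\frac12\log N|\le t\sqrt{\log 2N}$ for all but a proportion $O(t^{-2})$ of the integers $N\le M$. For $\alpha=[0;a,a,\ldots]$ he also proved a central limit theorem with absolute error $O((\log\log M)^2(\log M)^{-1/6})$, following Beck \cite{BE}. For central and local limit theorems for indicators of intervals, see \cite{BU,DS2}. The extreme values of $\log P_N(\alpha)$ lie at distance $\asymp\log M$ from the mean, so a central limit theorem describes only a vanishing part of the range. Stronger tail estimates were asked for in \cite{BO}, and the frequency of large values in \cite{AB}.

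Let $\Phi$ be the standard normal distribution function, and put
\[ \Lambda(s)=\Lambda_M(s):=\log\sum_{0\le N<M}P_N(\alpha)^s,\qquad s\in\mathbb{R},\ M\ge2. \]
The derivative $\Lambda'$ increases from the smallest to the largest value of $\log P_N(\alpha)$, and $\Lambda'(0)=\mu_M$.

\begin{thm}\label{badthm}
Let $\alpha$ be badly approximable, and let $\varepsilon>0$ and $M\ge2$. Suppose that
\[ \mu_M\le y\le\max_{0\le N<M}\log P_N(\alpha)-\varepsilon\log M. \]
Define $s$ by $\Lambda'(s)=y$, and let $\sigma=\sqrt{\Lambda''(s)}$. Then
\[ |\{0\le N<M:\log P_N(\alpha)\ge y\}|=e^{\Lambda(s)-sy+s^2\sigma^2/2}\,(1-\Phi(|s|\sigma))\left(1+O\left(\frac1{\log M}\right)\right) \]
with an implied constant depending only on $\alpha$ and $\varepsilon$. For $\min_{N<M}\log P_N(\alpha)+\varepsilon\log M\le y\le\mu_M$, the same expression counts the $N$ with $\log P_N(\alpha)\le y$.
\end{thm}

Near the centre we obtain the following sharper forms of Borda's theorems.

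\begin{thm}\label{centrethm}
Let $\alpha$ be badly approximable. The following hold with $c>0$ and implied constants depending only on $\alpha$.
\begin{enumerate}
\item[(i)] For $M\ge1$ and $t>0$,
\[ \frac1M\left|\left\{1\le N\le M:\left|\log P_N(\alpha)-\tfrac12\log N\right|>t\sqrt{\log2N}\right\}\right|\ll e^{-ct^2}. \]
\item[(ii)] For $M\ge2$ and $t\in\mathbb{R}$, the proportion of $0\le N<M$ with $\log P_N(\alpha)\ge\mu_M+t\sigma_M$ is $1-\Phi(t)+O(1/\log M)$. For large $M$ and $0\le t\le c\sqrt{\log M}$ it equals
\[ (1-\Phi(t))\exp\left(O\left(\frac{1+t^4}{\log M}\right)\right). \]
\end{enumerate}
\end{thm}

\noindent By (ii), the decay in (i) is optimal up to the value of $c$. The rate $1/\log M$ is faster than the rate $(\log M)^{-1/2}$ conjectured to be sharp in \cite{BO}. There is no conflict, as we normalize by the exact mean and variance.

Our main result needs no assumption on $\alpha=[a_0;a_1,a_2,\ldots]$. Let $p_k/q_k$ be the convergents. For $q_{K-1}<M\le q_K$ and $s\in\mathbb{R}$, put
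\[ \tau_k=\frac{a_k}{1+|s|a_k},\qquad \tau=\max_{1\le k\le K}\tau_k,\qquad B^2=\sum_{k=1}^K\tau_k^2,\qquad W=\frac{B^2}{\tau^2}. \]
Thus $\tau_k$ is essentially $a_k$ truncated at $1/|s|$, and $W\in[1,K]$ is the effective number of these truncated partial quotients. Put $L=1$ if $M=q_K$, and $L=1+\log a_K$ otherwise.

\begin{thm}\label{mainthm}
Let $S\ge1$, let $\alpha$ be any irrational, and let $q_{K-1}<M\le q_K$ with $K\ge1$. For $0\le s\le S$, put $y=\Lambda'(s)$ and $\sigma=\sqrt{\Lambda''(s)}$. Then for all $\tau W^{-S}\le h\le\infty$,
\begin{multline*}
|\{0\le N<M: y\le\log P_N(\alpha)\le y+h\}|\\
=e^{\Lambda(s)-sy}\int_0^h\frac{e^{-|s|x-x^2/(2\sigma^2)}}{\sigma\sqrt{2\pi}}\dd x\,\left(1+O\left(\frac{L^C}{W}\right)\right).
\end{multline*}
For $-S\le s\le0$ the same holds with the interval $[y-h,y]$. If $W\ge CL^C$, then $\sigma\asymp B$. The constant $C$ and the implied constants depend only on $S$.
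\end{thm}

\noindent By convexity,
\begin{equation}\label{range}
\Lambda'(S)\ge\frac{\Lambda(S)-\Lambda(0)}S\ge\max_{0\le N<M}\log P_N(\alpha)-\frac{\log M}S,
\end{equation}
and similarly at $-S$. So the theorem covers every level of $P_N(\alpha)$ that is a factor $M^{1/S}$ away from both extremes. We make no claim about levels closer to the extremes; see Section \ref{sharpsection}.

As in the method of Cram\'er and Bahadur--Ranga Rao \cite{BR}, we choose $N$ with probability proportional to $P_N(\alpha)^s$. The main point is that under this measure the Ostrowski digits of $N$ mix exponentially fast, uniformly in $\alpha$. We start from the decomposition of $P_N(\alpha)$ into shifted products due to Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN}. Aistleitner and Borda \cite{AB2} used it to locate the large values when $(\log a_k)/a_{k+1}$ is bounded, and found a cancellation between neighbouring digits. Lemma \ref{locallemma} extends that cancellation to all pairs of digits and all irrationals.

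Section \ref{furthersection} contains further consequences and discusses sharpness. Theorem \ref{mainthm} is proved in Sections \ref{localsection}--\ref{completesection}, and the other theorems in Section \ref{lastsection}.

\section{Further results}\label{furthersection}

\subsection{Quadratic irrationals}

For quadratic irrational $\alpha$, Aistleitner and Borda \cite[Theorem 1 and Proposition 3]{AB} proved that
\begin{equation}\label{pressure}
\Lambda_M(s)=\lambda(s)\log M+O(1+s)\quad(s\ge0),\qquad \max_{N<M}\log P_N(\alpha)=c(\alpha)\log M+O(1),
\end{equation}
with some $\lambda(s)$ and $c(\alpha)\ge1$, and implied constants depending only on $\alpha$.

\begin{thm}\label{quadthm}
Let $\alpha$ be a quadratic irrational. Then $\lambda$ is infinitely differentiable on $[0,\infty)$, and $\lambda''>0$. For every fixed $1/2<u<c(\alpha)$ and all large $M$,
\[ |\{0\le N<M:P_N(\alpha)\ge M^u\}|\asymp\frac{M^{\Theta(u)}}{\sqrt{\log M}},\qquad \Theta(u):=\min_{s\ge0}(\lambda(s)-su), \]
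with implied constants depending only on $\alpha$ and $u$.
\end{thm}

\subsection{Non-badly approximable irrationals}

Put $A=\max_{1\le k\le K}a_k$. The next result makes the error term explicit.

\begin{thm}\label{allthm}
Let $\alpha$ be any irrational and $M=q_K\ge2$. The relative error in Theorem \ref{mainthm} is
\[ \ll_S\min\left\{\frac{A^2}{a_1^2+\cdots+a_K^2},\ \frac{A}{|y-\mu_M|}\right\}, \]
and it is $\ll_S1/K$ if $1/S\le|s|\le S$. Moreover, with a universal $c>0$ and for all $t>0$,
\[ \frac1M\left|\left\{0\le N<M:|\log P_N(\alpha)-\mu_M|\ge t\sqrt{a_1^2+\cdots+a_K^2}\right\}\right|\le2e^{-ct^2}. \]
\end{thm}

\noindent The central limit theorem fails for almost every $\alpha$ \cite{BO}. In contrast, at any fixed $s\ne0$ Theorem \ref{mainthm} is an asymptotic formula along $M=q_K$ for \emph{every} irrational. If $a_k$ grows at most polynomially, as it does for almost every $\alpha$, the same is true along all $M$. For Euler's number we have $W\asymp K$ and $L\ll\log K$, so the error is at most $(\log M)^{-1+o(1)}$ in the whole range. This includes the case $s=0$, where Gaussian behaviour was conjectured in \cite{BO}.

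\subsection{Sharpness}\label{sharpsection}

Put $g(z)=\log|2\sin(\pi z)|$ and $F(u)=\int_0^ug(z)\dd z$.

The order $1/W$ cannot be improved in general. Take $s=0$, $M=q_K$ and $a_1=\cdots=a_K=a\to\infty$, so that $W=K$. By Lemma \ref{locallemma}, $(\log P_N(\alpha)-\mu_M)/a$ stays bounded and converges in law to a sum of $K$ independent copies of $F(U)$, where $U$ is uniform on $[0,1]$. The law of $F(U)$ is symmetric and absolutely continuous. Its fourth cumulant is negative, because $\max F^2<0.03<3\pi^2/720=3\E F(U)^2$. The classical Edgeworth expansion gives an error of exact order $1/K$ at $h=\sigma$.

Some dependence on $a_K$ is needed when $M<q_K$. Take $s=-1$, $h=\infty$ and $M=q_{K-1}+1$, and let $a_K\to\infty$. The term $N=q_{K-1}$ dominates $\Lambda(s)$, so the count is $1$, while the main term tends to $1/2$ and $W\asymp K$. We have not optimized the factor $L^C$. Similarly, if $s\to\infty$ with $M$ fixed, the main term tends to half the count. Hence the constants must depend on $S$.

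\section{Distribution of Sudler products}

We may assume $0<\alpha<1$. Write $X(N)=\log P_N(\alpha)$ and $\rho=2^{-1/2}$. Until Section \ref{lastsection}, we assume $|s|\le S$, and positive constants $c,C$ and implied constants depend only on $S$. Note that $1\ll\tau_k\le a_k$.

\subsection{Ostrowski expansion and local terms}\label{localsection}

Put $\theta_k=q_k\alpha-p_k=(-1)^k\delta_k$ and $r_k=\delta_k/\delta_{k-1}$, with $q_{-1}=0$ and $\delta_{-1}=1$. Recall that $\delta_{k-1}\asymp1/q_k$, $\delta_{k+1}<\delta_{k-1}/2$, $q_{k+1}\ge2q_{k-1}$, and
\[ \frac1{r_{k-1}}=a_k+r_k,\qquad \frac1{q_{k-1}\delta_{k-1}}=a_k+r_k+\frac{q_{k-2}}{q_{k-1}}. \]
Each $0\le N<q_K$ has a unique Ostrowski expansion $N=\sum_{k=1}^Kb_kq_{k-1}$, where $0\le b_k\le a_k$, $b_1<a_1$, and $b_{k-1}=0$ whenever $b_k=a_k$. We call such a sequence $\bb=(b_1,\ldots,b_K)$ a \emph{word} and identify it with $N$. The indices $k$ are called \emph{sites}, and a digit $b_k=a_k$ is called \emph{maximal}. Put
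\[ \xi_k(b)=1+\log\frac{a_k+1}{1+\min\{b,a_k-b\}},\qquad \xi_k=\xi_k(b_k),\qquad \Xi_k=\Xi_k(\bb)=\sum_{j=1}^K\rho^{|j-k|}\xi_j. \]

Given $x_K\in(-1,r_K]$, define $x_{k-1}=-r_{k-1}(b_k+x_k)$. Equivalently,
\begin{equation}\label{xdef}
x_k\theta_{k-1}=x_K\theta_{K-1}+\sum_{j>k}b_j\theta_{j-1}.
\end{equation}
By induction $-1\le x_k\le r_k$, and for $k<K$,
\begin{equation}\label{xlower}
1+x_k\ge r_k(a_{k+1}-b_{k+1})\ge\frac{a_{k+1}-b_{k+1}}{a_{k+1}+1}.
\end{equation}
In particular, $1+x_k\ge r_k$ if $k<K$ and $b_k\ge1$.

\begin{lem}\label{locallemma}
There are functions $\varphi_k(b,x)$, independent of $K$, defined for all values $b$ of the $k$th digit and all $-1\le x\le r_k$ (with $x>-1$ if $b\ge1$), such that
\[ \varphi_k(b,0)=a_kF(b/a_k)+O(\xi_k(b)),\qquad \partial_x\varphi_k(b,x)=\frac{1_{\{b\ge1\}}}{1+x}+O(\xi_k(b)) \]
with universal constants, and such that
\[ \sum_{n=1}^Ng(n\alpha+x_K\theta_{K-1})-\sum_{k=1}^K\varphi_k(b_k,x_k) \]
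does not depend on $N\in[0,q_K)$.
\end{lem}

\begin{proof}
Fix $k$, and write $a,p,q,\theta,\delta$ for $a_k,p_{k-1},q_{k-1},\theta_{k-1},\delta_{k-1}$. Put $\iota=(-1)^{k-1}$ and $\gamma=q\delta$, so that $a\le1/\gamma\le a+2$. Let
\[ G(z)=\sum_{n=1}^qg(n\alpha+z),\qquad f_k(b,x)=\sum_{i=0}^{b-1}G((i+x)\theta). \]
Splitting $[1,N]$ into blocks of lengths $q_{k-1}$, the longest first, gives
\begin{equation}\label{blocks}
\sum_{n=1}^Ng(n\alpha+x_K\theta_{K-1})=\sum_{k=1}^Kf_k(b_k,x_k).
\end{equation}

\emph{Step 1: the derivative.} For $j\in\mathbb{Z}$, let $n_j\in[1,q]$ solve $\iota n_jp\equiv j\pmod q$. The partial fraction expansion of $g'(z)=\pi\cot(\pi z)$ gives, with symmetric summation,
\begin{equation}\label{cot}
\theta G'(z)=\sum_{j\in\mathbb{Z}}\frac{\gamma}{j+\gamma n_j/q+\iota qz}.
\end{equation}
Here $n_0=q$ and $n_1\ge q-q_{k-2}$, and $n_{-1}=q_{k-2}$ if $k\ge2$. Thus $a^*:=1/\gamma-n_{-1}/q$ equals $a+r_k$ if $k\ge2$, and $a+r_k-1$ if $k=1$. All arguments $v=i+x$ that occur satisfy $-1<v\le a^*-1$. We claim that in this range
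\begin{equation}\label{compare}
\frac{\mathrm d}{\mathrm dv}G(v\theta)=\frac{\mathrm d}{\mathrm dv}\,g\left(\frac{1+v}{a+2}\right)+O\left(\frac1{(a+1-v)^2}\right).
\end{equation}
The two derivatives are sums over $j$ of $1/(jT+w)$, with $(T,w)=(1/\gamma,n_j/q+v)$ and $(T,w)=(a+2,1+v)$ respectively. These two points are $O(1)$ apart and lie in the convex region $|w|\le T$, $T\ge a$. For $|j|\ge2$, the function $1/(jT+w)-1/(jT)$ has gradient $O(j^{-2}a^{-2})$ there, so these terms contribute $O(a^{-2})$ to the difference. The terms $j=0$ agree. For $j=1$ both denominators exceed $a$ and differ by $O(1)$. For $j=-1$ their moduli are $a^*-v$ and $a+1-v$, which are at least $1$ and differ by at most $2$. This proves \eqref{compare}.

Since $g'(z)=1/z-1/(1-z)+O(1)$ on $(0,1)$, summing over $i$ gives, for $b\ge1$,
\[ \partial_xf_k(b,x)=\frac1{1+x}+\log\frac{b(a-b+1)}{a+1}+O(1). \]
Therefore, for all $b$,
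\begin{equation}\label{fderiv}
\partial_xf_k(b,x)=\frac{1_{\{b\ge1\}}}{1+x}+\log a_k+O(\xi_k(b)).
\end{equation}

\emph{Step 2: a full block.} Put $\ell_k=\theta_{k-1}\sum_{j<k}(\log a_j)/\theta_{j-1}$. We show that
\begin{equation}\label{fullblock}
X(q-1)=\log q-\ell_k+O(1/a).
\end{equation}
This is trivial if $q=1$. For $1\le n<q$ and $z$ between $np/q$ and $n\alpha$, we have $\|z\|\ge\frac12\|np/q\|$, where $\|\cdot\|$ is the distance to the nearest integer. Indeed, $n\delta<1$ and $n_{-1}\delta\le q_{k-2}/q_k\le1/2$. Also $g''(z)\ll\|z\|^{-2}$, $\sum_{n=1}^{q-1}g(np/q)=\log q$ and $\sum_{n=1}^{q-1}g'(np/q)=0$. Write $\mathcal{C}(N)=\sum_{n=1}^Ng'(n\alpha)$. Taylor's formula gives $\theta\mathcal{C}(q-1)\ll\gamma^2$ and
\[ X(q-1)=\log q+\frac\theta q\sum_{n=1}^{q-1}ng'(n\alpha)+O(\gamma^2)=\log q-\frac\theta q\sum_{N=0}^{q-1}\mathcal{C}(N)+O(\gamma^2). \]
Differentiate \eqref{blocks}, with $K=k-1$, at $x_K=0$. By \eqref{xlower} and \eqref{fderiv},
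\[ \mathcal{C}(N)=\sum_{j<k}\frac{\log a_j}{\theta_{j-1}}+O\Big(\sum_{j<k}q_j\xi_j\Big),\qquad0\le N<q. \]
Here the singular term at a site $j\le k-2$ contributes at most $1/\delta_j\ll q_{j+1}$.

Each value of $b_j$ occurs for at most $2q/a_j$ of these $N$. To see this, replace $b_j$ by any prescribed non-maximal digit, and lower $b_{j+1}$ by one if it is maximal. This map is at most two-to-one on the words with given $b_j$. Hence $\xi_j$ has average $O(1)$, and \eqref{fullblock} follows from $\sum_{j<k}q_j\ll q$.

\emph{Step 3: conclusion.} If a nonzero $k$th digit is possible, then $\delta\le1/2$, and so $g(\theta)+\log q=g(1/(a+2))+O(1/a)$. As $G(0)=X(q-1)+g(\theta)$, formulas \eqref{compare} and \eqref{fullblock} give
\[ G(i\theta)=g\left(\frac{i+1}{a+2}\right)-\ell_k+O\left(\frac1{a+1-i}\right). \]
By the midpoint rule,
\begin{align*}
\sum_{i=1}^bg\left(\frac i{a+2}\right)&=(a+2)\left(F\left(\frac{b+1/2}{a+2}\right)-F\left(\frac{1/2}{a+2}\right)\right)+O(1)\\
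&=aF(b/a)+\tfrac12\log a+O(\xi_k(b)).
\end{align*}
Thus
\[ \varphi_k(b,x):=f_k(b,x)+b\ell_k-(x+\tfrac12)\log a_k \]
satisfies both estimates. By \eqref{xdef}, the sum $\sum_k(b_k\ell_k-x_k\log a_k)$ does not depend on the digits. The last claim now follows from \eqref{blocks}.
\end{proof}

From now on $x_K=0$ unless stated otherwise, and $\varphi_k=\varphi_k(\bb)=\varphi_k(b_k,x_k)$. Then $X=\sum_k\varphi_k+\mathrm{const}$, and $\varphi_k$ depends only on $b_k,\ldots,b_K$. The lemma and \eqref{xlower} give, with $\xi_{K+1}=0$,
\begin{equation}\label{F1}
\varphi_k=a_kF(b_k/a_k)+O(\xi_k+\xi_{k+1}).
\end{equation}
If two words agree at the sites $k,\ldots,k+n$ with $n\ge1$, their values of $x_k$ differ by $O(r_k\rho^n)$. Hence
\begin{equation}\label{F2}
\varphi_k(\bb)-\varphi_k(\bb')\ll\rho^n\xi_k.
\end{equation}
We call $\lfloor a_k/2\rfloor$ the \emph{middle digit}. It is not maximal, and its value of $\xi_k$ is bounded.

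\subsection{The weighted measure}

Let $\PP=\PP_K$ be the probability measure on $[0,q_K)$ proportional to $e^{sX(N)}$. Put $\omega=5/6$ if $s\ge0$, and $\omega=1/6$ if $s<0$. These points are the unique maximum and minimum of $F$ on $[0,1]$, and both are nondegenerate. So
\[ d_k(b):=a_k|F(b/a_k)-F(\omega)|\asymp(b-\omega a_k)^2/a_k. \]
Let $\nu_k$ be the probability measure on $\{0,\ldots,a_k\}$ proportional to $e^{-|s|d_k(b)}$. Its normalizing sum is $\asymp\sqrt{a_k\tau_k}$. For $\lambda=1/4+C|s|$ with any fixed $C$,
\begin{equation}\label{single}
\sum_b\nu_k(b)\exp\left(\lambda\xi_k(b)+\frac{d_k(b)}{2\tau_k}\right)\ll1.
\end{equation}
Indeed, $d_k/\tau_k=|s|d_k+O(1)$, so the terms with $1/12\le b/a_k\le11/12$ contribute $O(1)$. With $a=a_k$, the other terms contribute
\[ \ll\sqrt{1+|s|a}\;e^{-c|s|a}\cdot\frac1a\sum_{i=1}^{a}(a/i)^\lambda. \]
The last average is bounded if $\lambda\le1/2$. Otherwise $|s|\gg1$, and the exponential absorbs it.

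Fix a large constant $a_*=a_*(S)$. A site $k$ is \emph{large} if $a_k>a_*$, and \emph{small} otherwise. Put $R_k=\lfloor\sqrt{a_k\tau_k}/100\rfloor\ge1$ at large sites and $R_k=1$ at small ones. A digit $b$ is \emph{typical} if the site is small or $|b-\omega a_k|\le3R_k$. Typical digits satisfy $\nu_k(b)\gg1/R_k$ and $\xi_k(b)\ll1$. The \emph{base digit} is $0$ at a small site, and a uniformly random integer in $[\omega a_k,\omega a_k+R_k)$ at a large site.

Let $U$ be a set of at most six sites. Let $\beta=(\beta_k)_{k\in U}$ be digits such that $\beta_k$ is maximal only if $k-1\in U$ and $\beta_{k-1}=0$. Define the word $T_\beta\bb$ by writing $\beta$ on $U$ and lowering by one every maximal digit on $(U+1)\setminus U$. Each lowering changes $a_jF(b_j/a_j)$ by $O(\xi_j(a_j-1))$. Apply \eqref{F1} at the changed sites and immediately below them, and \eqref{F2} elsewhere. This gives
\begin{equation}\label{overwrite}
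\PP(\bb)\prod_{k\in U}\nu_k(\beta_k)\le\PP(T_\beta\bb)\prod_{k\in U}\nu_k(b_k)\exp\big(C_0|s|(\xi_k(b_k)+\Xi_k(T_\beta\bb))\big)
\end{equation}
with a constant $C_0$. The word $T_\beta\bb$ determines $\beta$. Together with $(b_k)_{k\in U}$, it determines $\bb$ up to $2^{|U|}$ possibilities.

\begin{lem}\label{momentlemma}
\begin{enumerate}
\item[(i)] For any fixed $C$ we have $\E e^{(1/24+C|s|)\Xi_k}\ll1$ and $\E e^{d_k(b_k)/(2\tau_k)}\ll1$.
\item[(ii)] Let $\beta$ be a random vector of typical digits as above, taking each value with probability $\ll\prod_{k\in U}1/R_k$. Let $\bb$ be independent of $\beta$, with law $\PP$ conditioned on $\max_{k\in U}\Xi_k\le C_1$, where $C_1$ is a large constant. Then the law of $T_\beta\bb$ is at most $C\PP$.
\end{enumerate}
\end{lem}

\begin{proof}
We use a self-bounding argument of the kind familiar from unbounded spin systems. Take $U=\{k\}$, and average \eqref{overwrite} over the base digit. For any $H\ge0$ we get
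\[ \E H(b_k)\ll\E e^{C_0|s|\Xi_k}\sum_b\nu_k(b)e^{C_0|s|\xi_k(b)}H(b). \]
Let $\lambda=1/4+C'|s|$ with $C'\ge12C_0$, and let $m=\max_j\E e^{\lambda\xi_j}\in[1,\infty)$. Since $\sum_{j\in\mathbb{Z}}\rho^{|j|}<6$, H\"older's inequality gives $\E e^{C_0|s|\Xi_k}\le m^{1/2}$. By \eqref{single},
\[ \E\exp\big(\lambda\xi_k+d_k(b_k)/(2\tau_k)\big)\ll m^{1/2}. \]
Thus $m\ll m^{1/2}$, that is, $m\ll1$. Another application of H\"older's inequality gives (i).

In (ii), the conditioning event has probability at least $1/2$. On it, the exponential factors in \eqref{overwrite} are bounded. Now sum \eqref{overwrite} over all $\bb$ with a given image.
\end{proof}

\subsection{Mixing and cumulants}

\begin{lem}\label{mixinglemma}
If the event $\mathcal{A}$ is determined by $b_1,\ldots,b_j$, then
\[ \PP(\mathcal{A}\mid b_{j+n+1},\ldots,b_K)=\PP(\mathcal{A})+O(e^{-cn}) \]
uniformly in the conditioning.
\end{lem}

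\begin{proof}
Condition on a tail $(b_{k+1},\ldots,b_K)$ with $b_{k+1}$ not maximal. The law of $(b_1,\ldots,b_k)$ then depends only on $x=x_k$. Its density with respect to $\PP_k$ is proportional to $e^{s(\Psi(x)-\Psi(0))}$, where $\Psi(x)=\sum_{i\le k}\varphi_i(b_i,x_i)$. Put $\Xi=\sum_{i\le k}\rho^{k-i}\xi_i$. By Lemma \ref{locallemma} and \eqref{xlower},
\[ \Psi'(x)=\frac{1_{\{b_k\ge1\}}}{1+x}+O(\Xi). \]
So the density is proportional to
\begin{equation}\label{density}
(1+x)^{s1_{\{b_k\ge1\}}}e^{O(|s|\Xi)}.
\end{equation}

\emph{Continuity.} If two tails agree at their first $n\ge1$ sites, the two conditional laws are $O(\rho^n)$ apart in total variation. To prove this, suppose first that $b_{k+1}$ is not maximal. The two values of $x$ differ by $O(r_k\rho^n)$, and $1+x\ge r_k$ between them. Write $\E^x$ for expectation under the law with parameter $x$. By \eqref{density} and Lemma \ref{momentlemma}, $\E^xe^{\Xi/24}\ll r_k^{-C}$. Jensen's inequality gives $\E^x|\Psi'(x)|\ll1/r_k$, and we integrate in $x$. If $b_{k+1}$ is maximal, then $b_k=0$, and we apply the first case with $k-1$ in place of $k$.

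\emph{Minorization.} Call $b_i$ \emph{good} if $b_i\le11a_i/12$. If $b_{k+1}$ is good, then $1+x\ge1/24$. By \eqref{density}, for any fixed $C$ the conditional law is then $\gg\PP_k$ on $\{\Xi\le C\}$. Lemma \ref{momentlemma}(ii) gives $\PP_k(b_k\text{ good})\gg1$. Hence the digit below a good digit is good with probability $\gg1$.

Now take an arbitrary tail, and condition also on whether $b_k=0$. If $b_k=0$, it is good. If $b_k\ge1$ and $a_k=1$, then $b_{k-1}=0$ is good. If $b_k\ge1$ and $a_k\ge2$, the first factor in \eqref{density} is constant. Since $\PP_k(1\le b_k\le11a_k/12)\gg1$ by Lemma \ref{momentlemma}(ii), the digit $b_k$ is then good with probability $\gg1$. In all cases $b_{k-1}$ is good with probability $\gg1$. Consequently, the conditional laws of $(b_1,\ldots,b_{k-2})$ dominate a common measure of mass $c>0$.

\emph{Contraction.} For $k\ge j$, regard $\PP(\mathcal{A}\mid b_{k+1},\ldots,b_K)$ as a function of the tail. Let $o_k$ be its oscillation. Let $v_k$ be the least number such that it varies by at most $v_k\rho^n$ on tails that agree at their first $n$ sites, for all $n\ge1$. Then $o_j\le1$ and $v_j\ll1$. For $m\ge3$, the two properties above give
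\[ v_{k+m}\le\rho^mv_k+Co_k,\qquad o_{k+m}\le(1-c)o_k+\rho^{m-2}v_k. \]
For a large constant $m$, the quantity $o_k+cv_k/(2C)$ thus decreases by a fixed factor every $m$ steps. As $o_k$ is nonincreasing, the lemma follows.
\end{proof}

The next lemma is a version of the standard cumulant estimate for mixing sequences; cf.\ \cite{SS}. Let $L\ge1$, and consider any law on the digits such that
\begin{equation}\label{strongmixing}
\Pr(\mathcal{A}\cap\mathcal{A}')-\Pr(\mathcal{A})\Pr(\mathcal{A}')\ll e^{-cn/L}
\end{equation}
whenever $\mathcal{A}$ depends on the sites $\le j$ and $\mathcal{A}'$ on the sites $>j+n$. Call $Y$ \emph{local at $k$ with scale $v$} if for every $n\ge0$ there is a function $Y^{(n)}$ of the digits within distance $n$ of $k$ with
\[ \|Y\|_p\ll Lpv,\qquad\|Y-Y^{(n)}\|_p\ll Lpv\rho^n\qquad(p\ge1). \]
We write $\kappa$ for joint cumulants and $\kappa_r$ for the $r$th cumulant. For an interval $J$ of sites, put $B_J^2=\sum_{k\in J}\tau_k^2$ and $\tau_J=\max_{k\in J}\tau_k$.

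\begin{lem}\label{cumulantlemma}
Let $r\ge2$, and let $Z_i$ be local at $k_i$ with scale $v_i$, where $k_1\le\cdots\le k_r$. With $m=\max_i(k_{i+1}-k_i)$,
\begin{equation}\label{joint}
|\kappa(Z_1,\ldots,Z_r)|\le(CLr)^{2r}e^{-cm/L}v_1\cdots v_r.
\end{equation}
If each $Y_k$ is local at $k$ with scale $\tau_k$, then $|\kappa_r(\sum_{k\in J}Y_k)|\le(CLr)^{4r}\tau_J^{r-2}B_J^2$.
\end{lem}

\begin{proof}
Davydov's inequality \cite{DA} states that $\mathrm{Cov}(Z,Z')\ll\eta^{1/2}\|Z\|_4\|Z'\|_4$, where $\eta$ is the strong mixing coefficient between $Z$ and $Z'$. Replace each $Z_i$ by $Z_i^{(\lfloor m/3\rfloor)}$, and use this inequality and H\"older's. For any index set $I$, the moment $\E\prod_{i\in I}Z_i$ then factorizes across the largest gap, with an error at most $(CLr)^{|I|}e^{-cm/L}\prod_{i\in I}v_i$.

The cumulant is a combination of products of moments, indexed by partitions, and the absolute values of the coefficients sum to at most $r^r$. It vanishes when all moments factorize. This gives \eqref{joint}.

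For the second claim, use $\tau_{k_1}\cdots\tau_{k_r}\le\tau_J^{r-2}(\tau_{k_1}^2+\tau_{k_2}^2)$. There are at most $(m+1)^{r-1}$ nondecreasing tuples with given $m$ and given $k_1$ (or $k_2$), and each has at most $r!$ orderings. Finally, $\sum_m(m+1)^{r-1}e^{-cm/L}\le(CLr)^r$.
\end{proof}

Under $\PP$, the lemma applies with $L=1$ to
\[ Y_k:=\varphi_k-a_kF(\omega). \]
Indeed, the moment bounds follow from \eqref{F1} and Lemma \ref{momentlemma}. For the approximants, replace the digits above $k+n$ by middle digits and use \eqref{F2}.

The reflection $N\mapsto q_K-1-N$, used in \cite{AB} to relate large and small values, gives a better bound for the third cumulant.

\begin{lem}\label{reflectionlemma}
If $s=0$, then $\kappa_3(X)\ll\tau^3$ under $\PP$.
\end{lem}

\begin{proof}
We have $X(q_K-1)-X(q_K-1-N)=\sum_{n=1}^Ng(n\alpha+r_K\theta_{K-1})$. By Lemma \ref{locallemma}, this equals $X(N)+Z+\mathrm{const}$, where
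\[ Z=\sum_k\big(\varphi_k(b_k,\tilde x_k)-\varphi_k(b_k,x_k)\big) \]
and the $\tilde x_k$ are generated from $\tilde x_K=r_K$. The $k$th term depends only on $b_k,\ldots,b_K$, and is $O(\rho^{K-k}\xi_k)$. So $Z$ is local at $K$ with scale $1$. The reflection preserves the uniform measure, hence $\kappa_3(X)=-\kappa_3(X+Z)$. On the other hand, $\kappa_3(X+Z)-\kappa_3(X)$ is a sum of joint cumulants involving $Z$, and is $O(\tau^3)$ by \eqref{joint}.
\end{proof}

\subsection{Variance and characteristic function}

A \emph{box} in an interval $J$ is a random family of words $\bb^\epsilon$, $\epsilon\in\{0,1\}^m$ with $m\in\{2,3\}$, which agree outside $J$, and each of which has law at most $C\PP$. Its \emph{difference} is
\[ \Delta=\sum_\epsilon(-1)^{\epsilon_1+\cdots+\epsilon_m}X(\bb^\epsilon). \]
Boxes play a role similar to that of the hexagons of Dolgopyat and Sarig \cite{DS1}.

\begin{lem}\label{boxlemma}
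If $0<\eta\le\tau_J$ and $|J|\ge C\log(2+1/\eta)$, there is a box in $J$ for which always $|\Delta|\asymp\eta$.
\end{lem}

\begin{proof}
A \emph{switch of size $v$} at a large site $l$, where $1\le v\le R_l$, adds $\epsilon v$ to the base digit. If $l-1$ and $l$ are small, a switch of size $1$ at $l$ sets $(b_{l-1},b_l)=(0,\epsilon)$. In both cases, changing $\epsilon$ from $0$ to $1$ adds $vq_{l-1}$ to $N$. We combine switches, with independent base digits at distinct sites, and write them over the same word $\bb$. By Lemma \ref{momentlemma}(ii) this produces boxes. We use two types, and show that both satisfy
\begin{equation}\label{boxsize}
|\Delta|\asymp uv\,q_{k-1}\delta_{l-1}.
\end{equation}
The notation is that of the proof of Lemma \ref{locallemma}.

\emph{Type I.} Take a switch of size $u$ at a large site $k$, and a switch of size $v$ at a site $l\ge k$. If $l=k$, both are added to the same base digit. With $N=\bb^{(0,0)}$,
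\[ \Delta=\sum_{i=0}^{u-1}\int_0^{v\theta_{l-1}}G'((N+iq)\alpha+z')\dd z'. \]
Let $N'=\sum_{j<k}b_jq_{j-1}<q$. The argument $z$ of $G'$ satisfies
\[ \iota qz\equiv\gamma(b_k+i+x_k+N'/q)+\iota qz'\pmod1. \]
Here $|qz'|\le\gamma R_k$, so the right side is within $0.04$ of $\omega$. By \eqref{cot}, $\theta G'(z)=\gamma(\pi\cot(\pi\iota qz)+O(\gamma))$. As $a_*$ is large, $G'(z)$ has constant sign and size $\asymp q$. This gives \eqref{boxsize}.

\emph{Type II.} Let $k-1,\ldots,k+2$ be small sites, and give them the digits $0,\epsilon_1,0,\epsilon_2$. Add a switch of size $v$ at a site $l$, where $l\ge k+3$ if $l$ is large, and $l\ge k+4$ otherwise. The difference of $X$ in $\epsilon_1$ is $H(x_k)$, where
\[ H(x)=\sum_{N'<n\le N'+q}g(n\alpha+x\theta),\qquad0\le N'<q_{k-2}. \]
Since $b_{k+1}=0$, we have $-1/2\le x_k\le r_k$. For $1\le n<q_k$ and $j\in\mathbb{Z}$, the number $(n\alpha-j)/\theta$ lies outside $(-1-r_k,1)$. This is seen by writing $(n,j)$ in the basis $(q_{k-1},p_{k-1})$, $(q_k,p_k)$. Thus the points $n\alpha+x\theta$ stay at least $\delta/2$ from the integers. They are $\delta$-separated modulo $1$, and the one with $n=q$ is within $2\delta$ of an integer. Therefore $-H''\asymp1$ on $[-1/2,r_k]$. The other two changes move $x_k$ by $\delta_{k+1}/\delta\asymp1$ and by $v\delta_{l-1}/\delta\asymp vq\delta_{l-1}$ in absolute value. This gives \eqref{boxsize} with $u=1$.

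\emph{Choice of parameters.} If $\eta>a_*$, take $k\in J$ with $\tau_k\ge\eta$, and use type I with $l=k$ and $u=v\asymp\sqrt{\eta a_k}$. Otherwise we may multiply $\eta$ by a constant, and so assume that it is small.

Remove the first site and the last three sites of $J$. For the remaining $k$, let $I_k=[\log q_{k-1},\log q_k]$. Let $I_k^-$ and $I_k^+$ be its initial and final segments of length $\min\{|I_k|,|I_k|/2+1\}$. Put $T=\sum|I_k|$. Since $|I_k|+|I_{k+1}|\ge\log2$, both $\bigcup I_k^-$ and $\bigcup I_k^+$ have measure at least $T/2+c|J|$. The sets $\log(1/\eta)+\bigcup I_k^-$ and $\bigcup I_k^+$ lie in an interval of length $T+\log(1/\eta)$, so they intersect. As $R_k\gg\sqrt{a_k}$, we obtain sites $k,l$ and integers $1\le u\le R_k$, $1\le v\le R_l$ with $uvq_{k-1}\delta_{l-1}\asymp\eta$.

If $k$ is small, replace it by the first large site among $k+1,k+2,k+3$, or by $k+1$ if there is none, keeping $u=1$. If $l$ is small and $l-1$ is large, replace $l$ by $l-1$, keeping $v=1$. These changes affect the product by a bounded factor. Since $\eta$ is small, $l\ge k$. If $k$ is still small, then for the same reason $l\ge k+3$, with equality only if $l$ is large. So one of the two types applies.
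\end{proof}

The words of such a box cannot all be equal, so any fixed pattern on $C$ consecutive sites has probability at most $1-c$. Together with Lemma \ref{mixinglemma}, this gives
\begin{equation}\label{atom}
\PP(\text{a given pattern on $n$ consecutive sites})\ll e^{-cn}.
\end{equation}

Let $\E_J$ denote conditional expectation given the digits outside the interval $J$. Let $\bb'$ be obtained from $\bb$ by resampling the digits in $J$ from their conditional law. Then $\bb'$ also has law $\PP$. Write $\E'$ for expectation over $\bb'$ given $\bb$, and put $Z_J=X(\bb')-X(\bb)$.

\begin{lem}\label{quasilemma}
Let $\zeta:\mathbb{R}\to\mathbb{C}$ be Lipschitz, and let $\chi=\E'\zeta(Z_J)$. For $n\ge2$ there is a function $\tilde\chi$ of the digits within distance $n$ of $J$ such that $|\tilde\chi|\le\sup|\zeta|$ and
\[ \|\chi-\tilde\chi\|_2\ll\rho^n\big(\mathrm{Lip}(\zeta)+\|\zeta(Z_J)\|_4\big). \]
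\end{lem}

\begin{proof}
Let $U$ be the set of sites within distance $n$ of $J$. Obtain $\bb_U$ by replacing the digits outside $U$ by middle digits, except that a zero forced by a maximal digit at $\min U$ is kept. Set $\tilde\chi(\bb)=\chi(\bb_U)$ and $\mathcal{E}=X(\bb'_U)-X(\bb_U)-Z_J$.

The terms $\varphi_k$ with $k>\max J$ cancel in $\mathcal{E}$. For $k<\min U$, apply \eqref{F2} to the pairs $\bb,\bb'$ and $\bb_U,\bb_U'$. For the other $k$, apply it to the pairs $\bb,\bb_U$ and $\bb',\bb'_U$. We get
\[ \mathcal{E}\ll\rho^n\big(\Xi_{\min U}(\bb)+\Xi_{\max J}(\bb)+\Xi_{\max J}(\bb')\big). \]
Now $\tilde\chi=\E'(\zeta(Z_J+\mathcal{E})e^{s\mathcal{E}})/\E'e^{s\mathcal{E}}$, hence
\[ |\tilde\chi-\chi|\le\E'\Big(\big(\mathrm{Lip}(\zeta)+|s|\,|\zeta(Z_J)-\chi|\big)|\mathcal{E}|e^{|s\mathcal{E}|}\Big)\,\E'e^{|s\mathcal{E}|}. \]
H\"older's inequality and Lemma \ref{momentlemma}(i) finish the proof.
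\end{proof}

\begin{lem}\label{variancelemma}
Let $\psi_J=X-\E_JX$. Then $\|\psi_J\|_4\ll B_J$. If $B_J\ge C\tau_J$, then also $\|\psi_J\|_2\gg B_J$.
\end{lem}

\begin{proof}
Replacing the digits from $\min J$ upwards by middle digits changes $\sum_{k<\min J}\varphi_k$ by $O(\Xi_{\min J})$. So, up to a function of the digits outside $J$, the variable $X$ equals $\sum_{k\in J}(Y_k-\E Y_k)+O(\Xi_{\min J})$. The upper bound follows from Lemma \ref{cumulantlemma} with $r=2,4$.

For the lower bound, let $w$ be a large constant. Consider the $k$ with $J_k:=[k,k+w]\subseteq J$, and write $\psi_k=\psi_{J_k}$. The difference of a box in $J_k$ is unchanged if $X$ is replaced by $\psi_k$. Hence Lemma \ref{boxlemma} gives $\E\psi_k^2\gg\tau_k^2$. Since $\E_{J_l}\psi_l=0$, Lemma \ref{quasilemma} with $\zeta(z)=-z$ gives $\E\psi_k\psi_l\ll\rho^{|k-l|}B_{J_k}B_{J_l}$. Thus $\|\sum_k\psi_k\|_2\ll B_J$. Finally, $\E\psi_J\psi_k=\E\psi_k^2$, so
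\[ B_J^2-w\tau_J^2\ll\sum_k\E\psi_k^2=\E\Big(\psi_J\sum_k\psi_k\Big)\ll\|\psi_J\|_2B_J.\qedhere \]
\end{proof}

\begin{lem}\label{decaylemma}
Let $1\le n\le W^{1/4}$ be an integer, and let $H$ be a function of the last $n$ digits. For $n/B\le|t|\le e^{cn}$ we have $\E(He^{itX})\ll\|H\|_2e^{-cn}$.
\end{lem}

\begin{proof}
We may assume that $n$ is large. Choose greedily $n$ intervals $J_1<\cdots<J_n$ with $B_{J_j}^2\ge B^2/(2n)$, each followed by $3n$ unused sites. This is possible, since they use up at most $B^2/2+4n^2\tau^2<B^2$ of the sum $\sum\tau_k^2$. Each interval has at least $W/(2n)\ge n^3/2$ sites. We claim that each $J=J_j$ satisfies
\begin{equation}\label{gain}
\E|\E_Je^{itX}|\le1-c.
\end{equation}

Let $c_2$ be a small constant, and $c_1$ a much smaller one. If $\tau_J\ge c_1/|t|$, take a box with $\eta=c_1/|t|$. Then $|e^{it\Delta}-1|\gg1$. The variable $\vartheta=\arg\E_Je^{itX}$ has the same value at all words of the box, so $\sum_\epsilon|e^{itX(\bb^\epsilon)}-e^{i\vartheta}|\gg1$. It follows that
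\[ 2-2\E|\E_Je^{itX}|=\E|e^{itX}-e^{i\vartheta}|^2\gg1. \]
If $\tau_J<c_1/|t|$, choose a subinterval $I$ with $c_2\le|t|B_I\le2c_2$. By Lemma \ref{variancelemma},
\[ 1-\E|\E_Ie^{itX}|^2=\E(1-\cos(tZ_I))\ge t^2\E\psi_I^2-Ct^4\E\psi_I^4\gg1. \]
As $\E|\E_Je^{itX}|\le\E|\E_Ie^{itX}|$, this proves \eqref{gain}.

Put $\chi_j=e^{-itX}\E_{J_j}e^{itX}$. Lemma \ref{quasilemma} with $\zeta(z)=e^{itz}$ provides $\tilde\chi_j$ with $|\tilde\chi_j|\le1$ and $\|\chi_j-\tilde\chi_j\|_2\ll(1+|t|)\rho^n\ll e^{-cn}$. The function $H\tilde\chi_1\cdots\tilde\chi_{j-1}$ does not depend on the digits in $J_j$. Hence
\[ \E(H\tilde\chi_1\cdots\tilde\chi_{j-1}e^{itX})=\E(H\tilde\chi_1\cdots\tilde\chi_{j-1}\chi_je^{itX}). \]
Iterating, we obtain
\[ |\E(He^{itX})|\le\|H\|_2\Big(\big(\E|\tilde\chi_1\cdots\tilde\chi_n|\big)^{1/2}+O(ne^{-cn})\Big). \]
By Lemma \ref{mixinglemma} and \eqref{gain}, the last expectation is at most $(1-c+O(e^{-cn}))^n$.
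\end{proof}

\subsection{Intervals of arbitrary length}

Let $q_{K-1}<M\le q_K$, and let $L$ be as in Theorem \ref{mainthm}. Let $\PP^*$ be the probability measure on $[0,M)$ proportional to $e^{sX}$. The cumulants of $X$ under $\PP^*$ are the derivatives $\Lambda^{(r)}(s)$.

\begin{prop}\label{mainprop}
\begin{enumerate}
\item[(a)] $|\Lambda^{(r)}(s)|\le(CLr)^{4r}\tau^{r-2}B^2$ for all $r\ge2$.
\item[(b)] $\Lambda''(s)\asymp B^2$ if $W\ge CL^C$.
\item[(c)] $\Lambda'''(s)\ll L^C(\tau^3+|s|\tau^2B^2)$.
\item[(d)] $\E^*e^{itX}\ll e^{CL-cn}$ for integers $1\le n\le(W-1)^{1/4}$ and $2n/B\le|t|\le e^{cn}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $M=q_K$, parts (a), (b), (d) are Lemmas \ref{cumulantlemma}, \ref{variancelemma}, \ref{decaylemma}, and (c) at $s=0$ is Lemma \ref{reflectionlemma}. We first extend these statements to $M<q_K$.

Let $m\ge1$ be the $K$th digit of $M$. Write $N=N'+b_Kq_{K-1}$ with $0\le N'<q_{K-1}$. Let $\mathbb{Q}$ be the measure under which $N'$ has law $\PP_{K-1}$, and $b_K\in[0,m]$ is independent with law proportional to $e^{s\varphi_K(b_K,0)}$. For $N<q_K$,
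\[ X(N)=X(N')+\varphi_K(b_K,0)+I+\mathrm{const},\qquad I=\sum_{k<K}\big(\varphi_k(N)-\varphi_k(N')\big). \]
Let $I_n$ be the part of this sum with $k\ge K-n$. Put $I=I_n=0$ if $N\ge q_K$. By Lemma \ref{locallemma} and \eqref{F2}, for $1\le n<K$,
\[ |I|+|I_n|\ll L+\Xi_{K-1}(N'),\qquad I-I_n\ll\rho^n\Xi_{K-n}(N'). \]

The density of $\PP^*$ with respect to $\mathbb{Q}$ is $D=1_{\{N<M\}}e^{sI}/Z$, with a normalizing constant $Z$. Since $\varphi_K(m,0)-\varphi_K(m-1,0)\ll L$, we have $\mathbb{Q}(b_K<m)\ge e^{-CL}$, and so $Z\ge e^{-CL}$. The order of integers is the lexicographic order of their digits, read from $b_K$ downwards. Define $D_n$ by replacing $I$ by $I_n$ and comparing only the digits at the sites $\ge K-n$. By \eqref{atom} and Lemma \ref{momentlemma}, under $\mathbb{Q}$,
\begin{equation}\label{D}
\|D\|_2\le e^{CL},\qquad\|D-D_n\|_2\le e^{CL-cn}.
\end{equation}

To prove (d), replace $De^{itI}$ by $D_ne^{itI_n}$, at a cost $O((1+|t|)e^{CL-cn})$. Then apply Lemma \ref{decaylemma} to $\PP_{K-1}$ for each fixed $b_K$. The values of $W$ and $B$ for $\PP_{K-1}$ are at least $W-1$ and $B/2$.

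For $\mathcal{A},\mathcal{A}'$ as in \eqref{strongmixing} with $j+n<K$, formula \eqref{D} and Lemma \ref{mixinglemma} give
\begin{equation}\label{transfer}
\PP^*(\mathcal{A}\cap\mathcal{A}')-\PP_{K-1}(\mathcal{A})\PP^*(\mathcal{A}')\ll\min\{1,e^{CL-cn}\}\ll e^{-cn/L}.
\end{equation}
Thus $\PP^*$ satisfies \eqref{strongmixing}. Take $Y_k=Y_k(N')$ for $k<K$, and $Y_K=Y'+I$. Here $Y'=\varphi_K(b_K,0)-\varphi_K(b^*,0)$, and $b^*$ is a most likely value of $b_K$ under $\mathbb{Q}$. Then $\E_{\mathbb{Q}}e^{|sY'|}\le a_K+1$ and $|Y'|/\tau_K=|sY'|+O(1)$.

By \eqref{D} and the Cauchy--Schwarz inequality, a bound $\E_{\mathbb{Q}}e^{|Y|/v}\le e^{CL}$ implies $\|Y\|_p\ll Lpv$ under $\PP^*$. Hence every $Y_k$ is local at $k$ with scale $\tau_k$ under $\PP^*$, and (a) follows from Lemma \ref{cumulantlemma}.

Next, for $r=2,3$ we have
\begin{equation}\label{cumcompare}
\Lambda_M^{(r)}(s)=\Lambda_{q_{K-1}}^{(r)}(s)+O(L^C\tau^r).
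\end{equation}
To see this, consider $k_1\le\cdots\le k_r\le K$, and put $n=K-k_1$. The sequence $k_1,\ldots,k_r,K$ has a gap of length at least $n/3$. If this gap lies between two of the $k_i$, the joint cumulant is $O(L^C\tau^re^{-cn/L})$ under either measure, by \eqref{joint}. This covers all tuples with $k_r=K$. Otherwise, replace the $Y_{k_i}$ by their approximants of radius $\lfloor n/9\rfloor$. By \eqref{transfer}, the two laws of these approximants are $O(e^{-cn/L})$ apart in total variation. By the Cauchy--Schwarz inequality, the two cumulants differ by $O(L^C\tau^re^{-cn/L})$. Summing over the tuples proves \eqref{cumcompare}. This gives (b), and also (c) at $s=0$.

It remains to prove (c) for all $s$. If $|s|A\ge1$, then $|s|\tau\ge1/2$, and (c) follows from (a). Otherwise the $\tau_k$ change by bounded factors between $0$ and $s$. Part (a) with $r=4$ then gives $\Lambda'''(s)-\Lambda'''(0)\ll L^C|s|\tau^2B^2$.
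\end{proof}

\subsection{Completing the proof}\label{completesection}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Work under $\PP^*$, and put $Y=(X-y)/\sigma$ for the upper tail and $Y=(y-X)/\sigma$ for the lower tail. The count is exactly
\[ e^{\Lambda(s)-sy}\,\E^*f(Y),\qquad f(x)=e^{-|s|\sigma x}1_{[0,h/\sigma]}(x). \]
We may assume that $h$ is finite. Put $\ell=\min\{1,h/\sigma,1/(|s|\sigma)\}$. Then $\int f\dd\Phi\asymp\ell$, and we must prove
\begin{equation}\label{goal}
\E^*f(Y)=\int f\dd\Phi+O(\ell L^C/W).
\end{equation}
Proposition \ref{mainprop}(a) and $|s|\tau\le1$ give $\ell\gg L^{-C}W^{-S-1/2}$. So \eqref{goal} is trivial if $W$ is bounded by a fixed power of $2L$. We may therefore assume that $W$ is large, $L\le W^{1/200}$ and $\sigma\asymp B$. Then $\ell\gg W^{-S-1/2}$.

Put $n=\lfloor W^{1/100}\rfloor$ and $R=2n^3$. The cumulants of $Y$ satisfy $|\kappa_r|\le(CLr)^{4r}W^{-(r-2)/2}$. Since $(CLR)^4R^{1/2}W^{-1/6}\le1/2$, we have $\sum_{r=3}^R|\kappa_r||z|^r/r!\le1$ for $|z|\le\sqrt R$. By Cauchy's estimate, the $r$th Taylor coefficient of
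\[ H(z)=\exp\Big(\frac{z^2}2+\sum_{r=3}^R\frac{\kappa_rz^r}{r!}\Big) \]
has modulus at most $e^{R/2+1}R^{-r/2}$. For $r\le R$ this coefficient is $\E^*Y^r/r!$. As $R$ is even, Taylor's formula gives $\E^*e^{itY}=H(it)+O(|t|e^{-R})$ for $|t|\le Cn$. In the same range, the cumulant bounds give
\[ H(it)=\phi_0(t)+O\big(L^CW^{-1}(t^4+t^6)e^{-t^2/2}\big),\qquad\phi_0(t):=e^{-t^2/2}\Big(1+\frac{\kappa_3(it)^3}6\Big). \]
For $Cn\le|t|\le T:=W^{2S+4}$, Proposition \ref{mainprop}(d) gives $\E^*e^{itY}\ll e^{-cn}$.

Let $Z$ be independent of $Y$, with characteristic function $\max\{0,1-|t|/T\}$. The estimates above show that the characteristic function $\phi$ of $Y+Z$ satisfies $\int|\phi|\ll1$ and
\begin{equation}\label{fourier}
\int_{\mathbb{R}}|\phi(t)-\phi_0(t)|\left(1+\frac1{|t|}\right)\mathrm{d}t\ll\frac{L^C}W.
\end{equation}
In particular, $Y+Z$ has bounded density. Since $\Pr(|Z|>T^{-1/2})\ll T^{-1/2}$, the distribution functions of $Y$ and $Y+Z$ differ by $O(T^{-1/2})$. As $f$ has total variation $2$, replacing $Y$ by $Y+Z$ in \eqref{goal} costs $O(T^{-1/2})=O(\ell/W)$.

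The Fourier transform of $f$ has modulus at most $\min\{\|f\|_1,2/|t|\}\ll\ell(1+1/|t|)$. By \eqref{fourier} and Parseval's identity,
\[ \E^*f(Y)=\int f(x)\Big(1+\frac{\kappa_3}6(x^3-3x)\Big)\dd\Phi(x)+O(\ell L^C/W). \]
The term containing $\kappa_3$ is $O(|\kappa_3|\ell^2)$. By Proposition \ref{mainprop}(c), $\kappa_3\ll L^C(1+|s|\sigma)/W\ll L^C/(\ell W)$. This proves \eqref{goal}. The claim on $\sigma$ is Proposition \ref{mainprop}(b).
\end{proof}

\subsection{Proofs of the remaining theorems}\label{lastsection}

For badly approximable $\alpha$ we have $\tau,L\ll1$ and $B^2\asymp W\asymp K\asymp\log M$. Theorem \ref{badthm} is therefore the case $h=\infty$ of Theorem \ref{mainthm}, combined with \eqref{range}.

\begin{proof}[Proof of Theorem \ref{allthm}]
Since $\tau_k/\tau\ge a_k/A$, we have $W\ge\sum a_k^2/A^2$. If $|s|\ge1/S$, then $\tau_k\asymp1$ and $W\asymp K$. Integrating Proposition \ref{mainprop}(a) with $r=2$ gives
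\[ |y-\mu_M|\ll\sum_k\int_0^{|s|}\frac{a_k^2\dd z}{(1+za_k)^2}=|s|\sum_ka_k\tau_k\le\frac{|s|A}\tau B^2\le AW. \]
This proves the bounds on the error term.

The same part of the proposition, with $S=1$, gives
\begin{equation}\label{mgf}
\Lambda(s)-\Lambda(0)-s\mu_M\le Cs^2(a_1^2+\cdots+a_K^2)
\end{equation}
for $|s|\le1$. This also holds for $|s|>1$, because the oscillation of $X$ is $O(\sum a_k)$ by \eqref{F1}. The exponential Markov inequality gives the tail bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{centrethm}]
Constants may now depend on $\alpha$. As $L\ll1$, \eqref{mgf} holds for all $M$. So at most $2Me^{-ct^2}$ integers $N<M$ satisfy $|X(N)-\mu_M|\ge t\sqrt{\log M}$. For $M/2\le N<M$, formula \eqref{borda} gives $\mu_M-\frac12\log N\ll\sqrt{\log M}$. Summing over dyadic intervals proves (i).

The first claim of (ii) follows from Theorem \ref{mainthm} at $s=0$, applied on both sides of $\mu_M$. For $h<\tau W^{-S}$ we use monotonicity in $h$.

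For the second claim, let $y=\mu_M+t\sigma_M$. Since $\Lambda''\asymp K$ on $[0,1]$, we have $s\asymp t/\sqrt K$ and $s\le1$. Put $\eta=s^2+K^{-2}$. By Proposition \ref{mainprop}(c), $\Lambda''=\sigma_M^2(1+O(\eta))$ on $[0,s]$. Hence $s\sigma=t(1+O(\eta))$ and
\[ \Lambda(s)-\Lambda(0)-sy=-\int_0^sz\Lambda''(z)\dd z=-\frac{t^2}2(1+O(\eta)). \]
Insert this into Theorem \ref{mainthm} with $h=\infty$. The proportion is $(1-\Phi(t))\exp(O((1+t^2)\eta+1/K))$, and the exponent is $O((1+t^4)/K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadthm}]
By Proposition \ref{mainprop}, on every interval $[0,S]$ each derivative of $\Lambda_M/\log M$ is bounded uniformly in $M$. The second derivative is also bounded away from zero for large $M$. By \eqref{pressure} and the Arzel\`a--Ascoli theorem, $\Lambda_M/\log M\to\lambda$ together with all derivatives. So $\lambda$ is smooth and $\lambda''>0$.

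We have $\lambda'(0)=1/2$ by \eqref{borda}. Also $\lambda'(s)\to c(\alpha)$ as $s\to\infty$, since $sc(\alpha)\le\lambda(s)\le sc(\alpha)+1$. For $y=u\log M$, the solution $s$ of $\Lambda_M'(s)=y$ therefore tends to a positive limit. It minimizes $\Lambda_M(s)-sy$, so \eqref{pressure} gives $e^{\Lambda_M(s)-sy}\asymp M^{\Theta(u)}$. Finally,
\[ e^{s^2\sigma^2/2}(1-\Phi(s\sigma))\asymp\frac1{s\sigma}\asymp\frac1{\sqrt{\log M}}, \]
and the claim follows from Theorem \ref{badthm}.
\end{proof}

\end{document}
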